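\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathfrak R}
\newcommand{\K}{\mathcal K}
\newcommand{\Dis}{\mathcal D}
\newcommand{\dd}{\mathbf d}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Crystalline surface diffusion in 2D]{Existence and uniqueness for the\\ crystalline surface diffusion flow in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the surface diffusion flow of a simple closed planar curve is well posed for every crystalline anisotropy and every positive mobility. The solution is constructed by a minimizing movements scheme, and it is unique in a class in which facets are free to split and to merge. Moreover, we show that every global solution becomes a convex polygon in finite time and converges exponentially to a Wulff shape.
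\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimizing movements have been used to construct geometric flows since the works of Almgren, Taylor and Wang \cite{ATW} and of Luckhaus and Sturzenhecker \cite{LS}. They are particularly useful when the surface energy is not smooth. Together with the comparison principle, they give existence and uniqueness for the crystalline mean curvature flow \cite{CMNP}; see \cite{GP} for the viscosity approach. Less is known when comparison fails. For the area-preserving crystalline flow, which is still of second order, we refer to the recent paper \cite{Kim}. For smooth energies, methods that propagate regularity along the scheme without comparison were developed in \cite{JN,CFJK,KLP}.

In this work we use the method of Kubin, La Manna and Pasqualetto \cite{KLP} to solve a crystalline problem of fourth order. Let $W\subset\R^2$ be a convex polygon, $\varphi$ its support function and $P_\varphi(E)=\int_{\pa E}\varphi(\nu)\,ds$. A family of sets $E_t\subset\R^2$ moves by crystalline surface diffusion if
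\begin{equation}\label{SD}
V=\pa_s\big(D(\tau)\,\pa_s\kappa\big),\qquad \kappa=\pa_sN\cdot\tau,\qquad N\in\pa\varphi(\nu)\qquad\text{on }\pa E_t .
\end{equation}
Here $V$ is the outer normal velocity, $s$ is the arclength, $\tau$ and $\nu$ are the unit tangent and outer normal, and $D>0$ is the mobility; the standard case is $D\equiv1$. On a facet $\pa\varphi(\nu)$ is a whole edge of $W$, so the Cahn--Hoffman field $N$ is one of the unknowns.

Let us recall the origin of \eqref{SD} and what is known about it. Surface diffusion was introduced by Mullins \cite{Mu} to describe the transport of atoms along the surface of a solid. For smooth elliptic anisotropies it is a quasilinear parabolic equation, and it is locally well posed \cite{EG,EMS,FJM}. At low temperature, however, crystals are faceted. The crystalline law was formulated by Cahn and Taylor \cite{CT} and by Carter, Roosen, Cahn and Taylor \cite{CRCT}. They derived a system of ordinary differential equations for polygons, and they observed that it has to be supplemented with a rule for inserting new steps, because facets may split. M.-H.~Giga and Y.~Giga \cite{GG23} solved the flow for a short time in a special class of periodic piecewise linear graphs, under a firmness condition that excludes splitting, and they gave examples of splitting and merging. The theory of maximal monotone operators applies to model equations for graphs in which the Laplace--Beltrami operator is replaced by a fixed Laplacian \cite{Ka,GG10}. To the best of our knowledge, neither existence nor uniqueness was known for \eqref{SD} once splitting is allowed; see also the survey \cite{GP}.

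Formally, \eqref{SD} is the gradient flow of $P_\varphi$ for the $H^{-1}$ metric of the moving curve. This metric depends on the arclength, which is not continuous under uniform convergence of staircases, and a crystalline energy has no ellipticity to compensate for this.

We take two ideas from \cite{KLP}, which builds in turn on \cite{CFJK}. The first is to model the metric by a dual norm,
\begin{equation}\label{dual}
d(F;E)=\sup_{\|f\|\le1}\int_{\R^2}(f\circ\pi)\,(\chi_F-\chi_E),
\end{equation}
where $\pi$ is a projection onto a reference curve. On graphs this is an explicit Hilbert norm. The second is to combine the Euler--Lagrange conditions of two consecutive steps, so that the norm of the discrete velocity grows at most by a factor $1+Ch$ in a step of length $h$.

In those papers $\pi$ is the nearest point projection, which is not available near a corner. We replace it by means of the following observation. The flux $D\,\pa_s\kappa$ vanishes outside the facets, so we may redefine the mobility in all other directions. We do this in such a way that the resistance $\int ds/D$ of an arc whose tangents lie between two adjacent facet directions is a \emph{linear} function of its endpoints. If we project along the level lines of these linear functions, the metric does not see the creation or the motion of steps. It depends only on the heights of finitely many flat pieces, which we call anchors. The scheme keeps the anchors flat, and the sharp factor $1+Ch$ is what allows us to show that this constraint is inactive. Uniqueness requires a separate argument, because a second solution might break the anchors and need not be a graph. There we use a relative energy, in the spirit of weak--strong uniqueness proofs such as \cite{FHLS}.

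The scheme is described in Section \ref{sec:scheme}. Our main results are Theorems \ref{thm:main} and \ref{thm:long}.

In Theorem \ref{thm:main} we prove existence, uniqueness and continuous dependence for \eqref{SD}, starting from any Jordan curve that has a Lipschitz Cahn--Hoffman field. This includes all admissible polygons, as well as curves with curved parts or with infinitely many steps. The flow continues until the curvature or the chord-arc constant blows up. No stepping rule is assumed: the equation itself selects the field of least dissipation, as happens for maximal monotone operators \cite{Br}.

In Theorem \ref{thm:long} we show that the flow is global for initial sets of almost minimal energy, and we determine the behavior of all global solutions. Our arguments are specific to the plane and to polygonal $W$.

\section{Notation and preliminary results}

We write $a\wedge b=\det(a,b)$ and denote by $[a,b]$ the segment joining $a,b\in\R^2$. The Hausdorff distance is $\dist_{\mathcal H}$. Constants $c,C>0$ may change from line to line and may always depend on $W$ and $D$.

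\subsection{The anisotropy and the mobility}
We assume, as we may, that $0$ is interior to $W$. The vertices $w_j$ of $W$ are numbered cyclically and counterclockwise. The edge $I_j=[w_{j-1},w_j]$ has unit direction $\tau_j$ and relative interior $I_j^\circ$, and we set $S_j=I_j^\circ\cup\{w_j\}\cup I_{j+1}^\circ$. Let $\gamma(\tau)=\max_{N\in W}N\wedge\tau$, so that $P_\varphi(E)=\int_{\pa E}\gamma(\tau)\,ds$ for the counterclockwise orientation.

The mobility is any Borel function $D$ from the unit circle to $(0,\infty)$. Put $T_j=D(\tau_j)\tau_j$. Let $\varrho$ be the function on $\R^2$ that is linear on each cone spanned by $T_j,T_{j+1}$ and satisfies $\varrho(T_j)=1$ for all $j$. The vectors $e_j=(T_j-T_{j+1})/(T_j\wedge T_{j+1})$ satisfy
\begin{equation}\label{ej}
e_j\wedge T=1\quad\text{for all }T\in[T_j,T_{j+1}],\qquad e_j-e_{j-1}\in\R\,T_j .
\end{equation}
A pair $(N,T)$ is \emph{compatible} if $N\in W$, $\varrho(T)=1$ and $N\wedge T=\gamma(T)$. This means that, for some $j$, either $N\in I_j^\circ$ and $T=T_j$, or $N=w_j$ and $T\in[T_j,T_{j+1}]$. In both cases $T$ is a convex combination of those $T_i$ for which $N\in I_i$.

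\begin{lemma}\label{lem:mono}
For every $\sigma>0$ there is $c>0$ such that any compatible pairs $(N,T)$ and $(\tilde N,\tilde T)$ with $|N-\tilde N|\ge\sigma$ satisfy $(N-\tilde N)\wedge(T-\tilde T)\ge c\,|T-\tilde T|$.
\end{lemma}
\begin{proof}
Write $T=\sum\lambda_iT_i$ and $\tilde T=\sum\tilde\lambda_lT_l$ as above. Then $T-\tilde T=\sum_{i\ne l}\lambda_i\tilde\lambda_l(T_i-T_l)$. If $N\in I_i$ and $\tilde N\in I_l$ with $i\neq l$, the numbers $(N-\tilde N)\wedge T_i$ and $(\tilde N-N)\wedge T_l$ are nonnegative. They both vanish only if $N,\tilde N\in I_i\cap I_l$, which forces $N=\tilde N$. By compactness their sum is at least $c(\sigma)$, and the claim follows.
\end{proof}

\subsection{Regular sets and solutions}
Let $E$ be the interior of a rectifiable Jordan curve. Its \emph{natural parametrization} is the counterclockwise Lipschitz parametrization $X=X_E:\R/\ell\Z\to\pa E$ with $\varrho(X')=1$; here $\ell=\ell_E$. The following is the planar form of the Lipschitz $\varphi$-regularity of \cite{BNP}.

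\begin{definition}
A \emph{field} on $E$ is a Lipschitz map $N:\R/\ell\Z\to\pa W$ such that $(N,X')$ is compatible a.e. The set $E$ is \emph{regular} if it has a field.
\end{definition}

On the open set $\{N\in I_j^\circ\}$ we have $X'=T_j$, while $N'=0$ a.e.\ on the set where $N$ is a vertex. Hence $N'=\kappa X'$ for a bounded function $\kappa$, which is the curvature in \eqref{SD}. We call the field \emph{tame} if $\kappa\in H^1$. In that case $\kappa$, and thus also $\kappa'$, vanishes a.e.\ on the set where $N$ is a vertex. Therefore
\begin{equation}\label{flux}
D(\tau)\,\pa_s\kappa=\kappa'\quad\text{a.e.},\qquad\int_{\pa E}D(\tau)|\pa_s\kappa|^2\,ds=\|\kappa'\|_{L^2}^2 .
\end{equation}
We define $\Lambda(E)$ as the infimum of $\|\kappa'\|_{L^2}$ over all tame fields on $E$.

We record two estimates. On an interval of length $c/\|\kappa\|_\infty$ a field stays in a single $S_j$, so \eqref{ej} gives
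\begin{equation}\label{short}
|X(x)-X(\tilde x)|\ge c\,|x-\tilde x|\qquad\text{if }|x-\tilde x|\le c/\|\kappa\|_\infty .
\end{equation}
Next, for any $p\in\R^2$, integration by parts and Green's formula give
\begin{equation}\label{mink}
P_\varphi(E)=\int N\wedge X'=\int\kappa\,(X-p)\wedge X',\qquad 2|E|=\int(X-p)\wedge X' .
\end{equation}
Taking $p\in\pa E$, we find for every tame field
\begin{equation}\label{kbound}
\big\|\,2|E|\,\kappa-P_\varphi(E)\big\|_\infty\le C\ell^{5/2}\|\kappa'\|_{L^2}.
\end{equation}

Let $\Reg_M$ be the class of regular sets that have a field with $|\kappa|\le M$ and satisfy
\[
M^{-1}\le\ell\le M,\qquad\dist_{\R/\ell\Z}(x,\tilde x)\le M\,|X(x)-X(\tilde x)|\quad\text{for all }x,\tilde x .
\]
By \eqref{short}, every regular set belongs to some $\Reg_M$. We compare two sets through
\[
\dd(E,F)=|\ell_E-\ell_F|+\min_{x_0}\max_{0\le y\le1}|X_E(\ell_Ey)-X_F(x_0+\ell_Fy)|
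\]
and through $\|\chi_E-\chi_F\|_*$, where $\|\cdot\|_*$ is the norm dual to $\|f\|_\infty+\|\nabla f\|_\infty$.

\begin{lemma}\label{lem:cpt}
\emph{(i)} Up to translations, $\Reg_M$ is compact for $\dd$. On $\Reg_M$ the area and $P_\varphi$ are continuous and $\Lambda$ is lower semicontinuous. For $E,F\in\Reg_M$, if one of the quantities $\dd(E,F)$, $\dist_{\mathcal H}(\pa E,\pa F)$, $|E\Delta F|$, $\|\chi_E-\chi_F\|_*$ tends to zero, so do the others, uniformly.

\emph{(ii)} Given $M$ and $L$, there are $\eps>0$ and $M'\ge M$ with the following property. If $E\in\Reg_M$ and $F$ is a regular set with $|F|=|E|$, $\dd(E,F)\le\eps$ and $\Lambda(F)\le L$, then $F\in\Reg_{M'}$.
\end{lemma}
\begin{proof}
(i) Given sets $E_i\in\Reg_M$ in a fixed ball, we may assume that $\ell_i\to\ell$ and that $X_i\to X$ and $N_i\to N$ locally uniformly. The chord-arc bound passes to the limit. Thus $X$ bounds a set $E$, and $E_i\to E$ in $L^1$. Near any point the $N_i$ eventually take values in a single $S_j$, so that $X_i'\in[T_j,T_{j+1}]$ and $(N_i-w_j)\wedge X_i'=0$. Both conditions pass to the weak limit. Hence $X$ is the natural parametrization and $N$ is a field. Near a point where $N\in I_j^\circ$ we eventually have $X_i'=T_j$, and therefore $|\kappa|\le M$.

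The first formula in \eqref{mink} shows that the perimeters converge. Repeating the argument with almost optimal tame fields, whose curvatures are bounded in $H^1$ by \eqref{kbound}, we obtain the semicontinuity of $\Lambda$. The last assertion follows from compactness, since each of the four quantities identifies the limit.

(ii) By \eqref{kbound}, $F$ has a field with $|\kappa|\le C(M,L)$. Hence \eqref{short} holds on $\pa F$ up to a parameter distance $r_0(M,L)$. If two points of $\pa F$ are at a larger parameter distance, both arcs joining them have diameter at least $cr_0$. If these points were $\eps$-close in $\R^2$, the chord-arc bound for $E$ would show that one of the two arcs has diameter at most $CM\eps$. For small $\eps$ this is impossible, and the chord-arc bound for $F$ follows.
\end{proof}

\begin{definition}\label{def:sol}
A family $\{E_t\}_{t\in[0,T]}\subset\Reg_M$ is a \emph{solution of \eqref{SD} with bound $M$} if, for a.e.\ $t$, the set $E_t$ carries a tame field with $\|\kappa'\|_{L^2}\le M$, in such a way that
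\begin{equation}\label{weak}
\int_{E_{t_2}}f-\int_{E_{t_1}}f=-\int_{t_1}^{t_2}\!\!\int_{\pa E_t}D(\tau)\,\pa_s\kappa\,\pa_sf\,ds\,dt
\end{equation}
for all $f\in C^1(\R^2)$ and $0\le t_1\le t_2\le T$. A \emph{solution} is a solution with some bound.
\end{definition}

A solution has constant area and satisfies $\|\chi_{E_{t_2}}-\chi_{E_{t_1}}\|_*\le C(M)|t_2-t_1|$. By Lemma \ref{lem:cpt}, solutions with the same bound are equicontinuous in time for $\dd$. No continuity in time is required of the field.

\subsection{Anchors and the minimal field}\label{sec:anchors}
Let $N$ be a field on $E$ with $|\kappa|\le K$, and let $I_j^*$ be the open middle half of $I_j$. Since a closed curve is not straight, the components of $N^{-1}(I_j^*)$ are open intervals. Such a component is an \emph{anchor of type $j$} if $N$ maps its two endpoints to different endpoints of $I_j^*$. Anchors have length at least $c/K$, so there are finitely many.

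The closed intervals, possibly points, between consecutive anchors are called \emph{zones}. On a zone, $N$ visits only one component of $\pa W\setminus\bigcup_iI_i^*$. If this component contains $w_j$, we say that the zone is of type $j$; then $N$ stays in a compact subset of $S_j$. Thus
\[
X'=T_j\ \text{ on anchors of type }j,\qquad X'\in[T_j,T_{j+1}]\ \text{ on zones of type }j .
\]
There is at least one anchor, since otherwise $e_j\wedge X'=1$ along the whole closed curve for some $j$. An anchor of type $j$ lies between a zone of type $j-1$ and a zone of type $j$, in either order.

We set $e=e_j$ and $\bar N=w_j$ on zones of type $j$, and on each anchor we interpolate smoothly and monotonically between the two adjacent values. By \eqref{ej},
\begin{equation}\label{ekq}
e\wedge X'=1,\qquad e'=kX',\qquad\bar N'=qX',
\end{equation}
where $k,q$ are smooth, compactly supported in the anchors, and bounded in $C^1$ by $C(K)$. In particular, $\bar N$ is a tame field with curvature $q$.

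\begin{lemma}\label{lem:min}
If $E\in\Reg_M$, exactly one tame field attains $\Lambda(E)$. We call it the \emph{minimal field}. It satisfies $\Lambda(E)+\|\kappa\|_\infty\le C(M)$.
\end{lemma}
\begin{proof}
The field $\bar N$ shows that $\Lambda(E)\le C(M)$. Existence and the bound on $\kappa$ then follow from \eqref{kbound}. Tame fields form a convex set, so two minimizers have the same $\kappa'$. Their difference is therefore $\lambda X+v$ with constant $\lambda$ and $v$, and compatibility gives $(\lambda X+v)\wedge X'=0$ a.e. Integrating, we get $\lambda|E|=0$. Finally $v=0$, because the curve is not straight.
\end{proof}

\section{First properties of the scheme}\label{sec:scheme}

In Sections \ref{sec:scheme}--\ref{sec:stab} we fix $E_0\in\Reg_M$, with natural parametrization $X_0$, minimal field $N_0$ and curvature $\kappa_0$. The anchors, the zones and the functions $e,\bar N,k,q$ are those associated with $N_0$. We put $S(x)=I_j^\circ$ if $x$ lies in the closure of an anchor of type $j$, and $S(x)=S_j$ at the remaining points of a zone of type $j$.

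\subsection{Oblique graphs}
Let $\Phi(x,y)=X_0(x)+y\,e(x)$. Near a zone of type $j$ we have $e_j\wedge\Phi(x,y)=x+\mathrm{const}$, so $\Phi$ is a Lipschitz shear in suitable linear coordinates. Over an anchor $\Phi$ is smooth. In both cases its Jacobian is $1+ky$ for small $|y|$. Since $X_0$ is injective, there is $\delta>0$ with $4\delta\|k\|_\infty\le1$ such that $\Phi$ is bi-Lipschitz on $\{|y|\le2\delta\}$. The set $E_0$ corresponds to $y<0$, and the projection $\pi(\Phi(x,y))=x$ is smooth.

If $F\Delta E_0\subset\Phi(\{|y|\le\delta\})$, we define, as in \cite{KLP},
\begin{equation}\label{xi}
\xi_F(x)=\int_{-\delta}^{\delta}(\chi_F-\chi_{E_0})(\Phi(x,y))\,(1+k(x)y)\,dy .
\end{equation}
Then $\int(f\circ\pi)(\chi_F-\chi_{E_0})=\int f\xi_F\,dx$ for every continuous $f$ on $\R/\ell\Z$.

Define bounded functions $p_-\le0\le p_+$ as follows. They vanish on the anchors, and on a zone of type $j$ they are given by $X_0'+p_-e_j=T_{j+1}$ and $X_0'+p_+e_j=T_j$. The class
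\[
\K=\{\psi\in\mathrm{Lip}(\R/\ell\Z):\ p_-\le\psi'\le p_+\text{ a.e.}\}
\]
is convex and invariant under addition of constants. For $\psi\in\K$ with $|\psi|\le\delta$, let $E_\psi$ be the set bounded by $X_\psi=X_0+\psi e$. Then
\begin{equation}\label{graph}
\varrho(X_\psi')=\omega:=1+k\psi,\qquad\xi_{E_\psi}=\xi:=\psi+\tfrac12k\psi^2,\qquad P_\varphi(E_\psi)=P_\varphi(E_0)+\int q\psi .
\end{equation}
The last identity holds because $(\bar N,X_\psi'/\omega)$ is compatible, so that $P_\varphi(E_\psi)=\int\bar N\wedge X_\psi'=\int X_\psi\wedge\bar N'$. We regard fields on $E_\psi$ as functions of $x$. With this convention the flux in \eqref{flux} is $J=\kappa'/\omega$ and the dissipation is $\int J^2\omega\,dx$.

\subsection{Fields as Lagrange multipliers}
Let $\psi\in\K$ with $|\psi|\le\delta$. A pair of periodic functions $(\theta,\kappa)\in H^2\times H^1$ is a \emph{multiplier} for $\psi$ if
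\begin{equation}\label{mult}
\theta'=\omega\kappa-q,\qquad\theta\,(p_\pm-\psi')\ge0\quad\text{a.e.}
\end{equation}
The second condition says that $\psi'=p_-$ on $\{\theta>0\}$ and $\psi'=p_+$ on $\{\theta<0\}$. We set
\[
\mathcal N[\theta]=\begin{cases}
\bar N+\theta\,T_j&\text{on anchors of type }j,\\
w_j+\max\{\theta,0\}\,T_{j+1}+\min\{\theta,0\}\,T_j&\text{on zones of type }j.
\end{cases}
\]

\begin{lemma}\label{lem:mult}
\emph{(i)} A function $\kappa\in H^1$ is part of a multiplier for $\psi$ if and only if
\begin{equation}\label{VI}
\int(q-\omega\kappa)(\tilde\psi-\psi)\,dx\ge0\qquad\text{for all }\tilde\psi\in\K .
\end{equation}
In that case $\theta$ can be chosen so that it vanishes somewhere.

\emph{(ii)} If a tame field $N$ on $E_\psi$, with curvature $\kappa$, satisfies $N(x)\in S(x)$ for all $x$, then $N=\mathcal N[\theta]$ for a multiplier $(\theta,\kappa)$. In particular $N_0=\mathcal N[\theta_0]$ for a multiplier $(\theta_0,\kappa_0)$ of $\psi=0$.

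\emph{(iii)} There are $\eps_0,c_0>0$, independent of $\psi$, with the following property. If $(\theta,\kappa)$ is a multiplier for $\psi$ and $\|\theta-\theta_0\|_\infty\le\eps_0$, then $N=\mathcal N[\theta]$ is a tame field on $E_\psi$ with curvature $\kappa$, and
\begin{equation}\label{margin}
\dist\big(N(x),\pa W\setminus S(x)\big)\ge c_0\qquad\text{for all }x .
\end{equation}
\end{lemma}
\begin{proof}
(i) For a multiplier, the integral in \eqref{VI} equals $\int\theta(\tilde\psi'-\psi')\ge0$. Conversely, the choices $\tilde\psi=\psi\pm1$ show that $\omega\kappa-q$ has a periodic primitive $\theta$. Then $\psi'$ minimizes $\int\theta p$ among functions $p$ of mean zero with $p_-\le p\le p_+$. Moving a small amount of mass from one set to another, we get
\[
\operatorname*{ess\,sup}_{\{\psi'>p_-\}}\theta\le\operatorname*{ess\,inf}_{\{\psi'<p_+\}}\theta .
\]
It remains to subtract from $\theta$ one of its values lying between these two numbers.

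(ii) The equation $N=\mathcal N[\theta]$ defines a Lipschitz function $\theta$ on each zone and on each anchor. The definitions agree at the endpoints of an anchor of type $j$, since $N\in I_j^\circ$ there. The equation $N'=\kappa X_\psi'$ gives the first condition in \eqref{mult}, and compatibility gives the second.

(iii) At the endpoints of the anchors $\theta_0\ne0$. For small $\eps_0$ the function $\theta$ has the same sign there, so $N$ is continuous. It takes values in $\pa W$ and satisfies \eqref{margin}, because it is close to $N_0$. Compatibility follows from the sign condition in \eqref{mult}. The equation $N'=\kappa X_\psi'$ holds on the anchors and on $\{\theta\ne0\}$ by differentiation. On the rest of the zones both $N'$ and $\kappa=\theta'$ vanish a.e.
\end{proof}

\subsection{Setting of the problem}
We use \eqref{dual} with the oblique projection $\pi$ and with the Dirichlet integral in the natural parameter of $\pa E_\psi$:
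\[
d(F;E_\psi)=\sup\Big\{\int(f\circ\pi)(\chi_F-\chi_{E_\psi}):\ \int\frac{|f'|^2}{\omega}\,dx\le1\Big\}.
\]
If $|F|=|E_\psi|$, then $d^2(F;E_\psi)=\int u^2\omega\,dx$, where $u'=\xi_F-\xi$ and $\int u\omega=0$.

\begin{definition}
Given $h>0$, we set $\psi_0=0$ and let $\psi_{n+1}$ be a minimizer of
\[
P_\varphi(E_\psi)+\frac1{2h}\,d^2(E_\psi;E_{\psi_n})
\]
among all $\psi\in\K$ with $|\psi|\le\delta$ and $|E_\psi|=|E_0|$.
\end{definition}

Minimizers exist by the Arzel\`a--Ascoli theorem. Let $\omega_n,\xi_n$ correspond to $\psi_n$ as in \eqref{graph}. We define the discrete flux and curvature by
\begin{equation}\label{discrete}
\begin{aligned}
hJ_{n+1}'&=\xi_{n+1}-\xi_n,&\qquad\int J_{n+1}\omega_n&=0,\\
\kappa_{n+1}'&=\omega_nJ_{n+1},&\int\omega_{n+1}\kappa_{n+1}&=\int q .
\end{aligned}
\end{equation}
We also put $J_0=\kappa_0'$, $\omega_{-1}=1$ and $\Lambda_n^2=\int J_n^2\,\omega_{n-1}$, so that $\Lambda_0=\Lambda(E_0)$.

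\begin{lemma}\label{lem:step}
For every $n\ge0$,
\begin{equation}\label{crude}
\Lambda_n+\|\kappa_n\|_\infty\le C(M),\qquad|\psi_{n+1}-\psi_n|\le C(M)\,h\Lambda_{n+1}\quad\text{on the anchors},
\end{equation}
and $\|\psi_n-\psi_m\|_\infty\le C(h|n-m|)^{2/5}$. There is $T_0>0$, independent of $h$, such that $\psi_n$ and $\kappa_n$ satisfy \eqref{VI} whenever $nh\le2T_0$.
\end{lemma}
\begin{proof}
The function $\eta=\psi_{n+1}-\psi_n$ is constant on each anchor, and $hJ_{n+1}'=\frac12(\omega_n+\omega_{n+1})\eta$. Testing with a nonnegative bump function supported in an anchor gives the second bound in \eqref{crude}. Comparison with $\psi_n$ then yields
\[
\tfrac h2\Lambda_{n+1}^2\le-\int q\eta\le C(M)\,h\Lambda_{n+1}.
\]
This bounds $\Lambda_{n+1}$, and \eqref{discrete} bounds $\kappa_{n+1}$. The function $\xi_n-\xi_m$ is uniformly Lipschitz and has a primitive of $L^2$ norm at most $Ch|n-m|$. The H\"older estimate follows by interpolation. In particular $|\psi_n|<\delta$ for $nh\le2T_0$, if $T_0$ is small.

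For $n=0$, inequality \eqref{VI} follows from Lemma \ref{lem:mult}. For the later steps, consider the competitors $\psi_{n+1}+\lambda(\tilde\psi-\psi_{n+1})+c(\lambda)$ with small $\lambda\ge0$. The constant $c(\lambda)$ is chosen by the implicit function theorem so as to preserve the area. With $\zeta=\tilde\psi-\psi_{n+1}+c'(0)$ and $v'=\omega_{n+1}\zeta$, the derivative of the functional at $\lambda=0$ is
\[
0\le\int q\zeta+\int J_{n+1}v\,\omega_n=\int(q-\omega_{n+1}\kappa_{n+1})\zeta .
\]
The term with $c'(0)$ vanishes by the last condition in \eqref{discrete}.
\end{proof}

\section{The iteration procedure and local existence}

The bound \eqref{crude} gives compactness, but it does not show that the limit solves \eqref{SD}, because a multiplier need not define a field with values in $W$. For this we need the following sharp estimate, which is the counterpart of the iteration lemma of \cite[Section 5]{KLP}.

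\begin{lemma}\label{lem:iter}
If $h$ is small and $(n+1)h\le2T_0$, then $\Lambda_{n+1}\le(1+C(M)h)\,\Lambda_n$.
\end{lemma}
\begin{proof}
Let $\eta=\psi_{n+1}-\psi_n$. We test \eqref{VI} at step $n$ with $\psi_{n+1}$, and at step $n+1$ with $\psi_n$. This gives
\[
\int\kappa_n\omega_n\eta\le\int q\eta\le\int\kappa_{n+1}\omega_{n+1}\eta .
\]
We have $\omega_n\eta=hJ_{n+1}'-\frac12k\eta^2$ and $\omega_{n+1}\eta=hJ_{n+1}'+\frac12k\eta^2$. Integrating by parts, we obtain
\[
h\Lambda_{n+1}^2\le h\int J_nJ_{n+1}\,\omega_{n-1}+\frac12\int(\kappa_n+\kappa_{n+1})\,k\eta^2 .
\]
Since $k$ is supported in the anchors, \eqref{crude} gives $|\omega_n-\omega_{n-1}|\le Ch$ and bounds the last integral by $Ch^2\Lambda_{n+1}^2$. Hence $(1-Ch)\Lambda_{n+1}^2\le(1+Ch)\Lambda_n\Lambda_{n+1}$.
\end{proof}

\begin{theorem}\label{thm:local}
After decreasing $T_0=T_0(E_0)$, the piecewise constant interpolations of the $\psi_n$ converge uniformly on $[0,T_0]\times\R/\ell\Z$, along a sequence $h\to0$, to a function $\psi$ such that $E_t=E_{\psi(t)}$ is a solution of \eqref{SD}. The function $\omega=1+k\psi$ is Lipschitz in $t$. For a.e.\ $t$ the field of the solution is minimal and satisfies \eqref{margin}. Finally, for all $t\le T_0$,
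\begin{equation}\label{growth}
\Lambda(E_t)\le e^{C(M)t}\Lambda(E_0),\qquad P_\varphi(E_t)+\int_0^t\Lambda(E_\sigma)^2\,d\sigma=P_\varphi(E_0).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:step}, along a sequence $h\to0$ the heights converge uniformly, the fluxes converge weakly$^*$ in $L^\infty_tL^2_x$, and the curvatures converge weakly$^*$ in $L^\infty_tH^1_x$. The limit $\psi$ is continuous, it is Lipschitz in $t$ on the anchors, and $\psi(t)\in\K$. By \eqref{discrete} and Lemma \ref{lem:iter},
\begin{equation}\label{limit}
\pa_t\xi=J',\qquad\kappa'=\omega J,\qquad\int J(t)^2\omega(t)\,dx\le e^{2C(M)t}\Lambda_0^2\quad\text{for a.e.\ }t .
\end{equation}
Inequality \eqref{VI} is affine in $\kappa$, so it passes to the limit after integration in time against nonnegative functions. As $\K$ is separable for the uniform norm, \eqref{VI} holds for a.e.\ $t$. Let $(\theta(t),\kappa(t))$ be the multiplier given by Lemma \ref{lem:mult}(i), with $\theta(t)$ vanishing somewhere. From now on we discard the exceptional null set of times.

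\smallskip\noindent\textit{Claim 1: $\theta(t)\to\theta_0$ uniformly as $t\to0$.}

Let $t_i\to0$. Along a subsequence, $\theta(t_i)\to\hat\theta$ uniformly and $\kappa(t_i)\rightharpoonup\hat\kappa$ in $H^1$. Since $\psi'(t_i)\rightharpoonup0$, the pair $(\hat\theta,\hat\kappa)$ is a multiplier for $\psi=0$. By \eqref{limit}, $\|\hat\kappa'\|_{L^2}\le\Lambda(E_0)$. Multipliers form a convex set. Hence, by Lemma \ref{lem:mult}(iii), $\mathcal N[\theta_0+\lambda(\hat\theta-\theta_0)]$ is a tame field on $E_0$ for small $\lambda>0$, and its dissipation is at most $\Lambda(E_0)^2$. Lemma \ref{lem:min} gives $\hat\theta=\theta_0$.

\smallskip\noindent\textit{Claim 2: $\{E_t\}$ is a solution.}

We decrease $T_0$ so that $\|\theta(t)-\theta_0\|_\infty\le\eps_0$. Then $N(t)=\mathcal N[\theta(t)]$ is a tame field with curvature $\kappa(t)$, and it satisfies \eqref{margin}. The sets $E_t$ are uniformly Lipschitz graphs and carry the field $\bar N$, so they lie in one class $\Reg_{M'}$.

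Let $f\in C^1(\R^2)$, and define the Lipschitz function $\hat f$ by $\hat f(x,y+\frac12ky^2)=f(\Phi(x,y))$. For $t_1<t_2$, set $g=\int_0^1\hat f(\cdot,(1-\lambda)\xi(t_1)+\lambda\xi(t_2))\,d\lambda$. Then
\[
\int_{E_{t_2}}f-\int_{E_{t_1}}f=\int(\xi(t_2)-\xi(t_1))\,g\,dx=-\int_{t_1}^{t_2}\!\!\int Jg'\,dx\,dt .
\]
We sum this identity over finer and finer partitions of a given time interval. The functions $g$ are uniformly Lipschitz in $x$ and converge uniformly to $f\circ X_{\psi(t)}$. Their derivatives thus converge weakly$^*$, and we obtain \eqref{weak}.

\smallskip\noindent\textit{Claim 3: the field is minimal and \eqref{growth} holds.}

The first part of \eqref{growth} follows from \eqref{limit} and the semicontinuity of $\Lambda$. By \eqref{graph}, the function $P(t)=P_\varphi(E_t)$ is Lipschitz. Let $t$ be a point of differentiability of $P$ and a Lebesgue point of $J:(0,T_0)\to L^2$. We have $\omega(t)(\psi(t')-\psi(t))=\xi(t')-\xi(t)+O(|t'-t|^2)$. Hence any $\tilde\kappa$ satisfying \eqref{VI} for $\psi(t)$ also satisfies
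\[
P(t')-P(t)\ge-\int_t^{t'}\!\!\int\tilde\kappa'J(\sigma)\,dx\,d\sigma-O(|t'-t|^2).
\]
Letting $t'\to t$ from both sides, we find $P'(t)=-\int\tilde\kappa'J(t)$. In particular $P'(t)=-\int J^2\omega$.

Now let $\hat N$ be any tame field on $E_t$, with curvature $\hat\kappa$. By \eqref{margin} and Lemma \ref{lem:mult}(ii), applied to $N+\lambda(\hat N-N)$, we may take $\tilde\kappa=\kappa+\lambda(\hat\kappa-\kappa)$ with small $\lambda>0$. Therefore $\int\hat\kappa'J=\int J^2\omega$. The Cauchy--Schwarz inequality gives $\int J^2\omega\le\int|\hat\kappa'|^2/\omega$, and so $\int J^2\omega=\Lambda(E_t)^2$.
\end{proof}

\section{The stability estimate}\label{sec:stab}

We now compare the solution $\{E_t\}$ of Theorem \ref{thm:local} with an arbitrary solution.

\begin{proposition}\label{prop:stab}
For every $M_1$ there are $\eps,C>0$ and $T_1\in(0,T_0]$, depending on $E_0$ and $M_1$, with the following property. Let $\{F_t\}_{t\in[0,T]}$, $T\le T_1$, be a solution with bound $M_1$ such that $|F_0|=|E_0|$ and $|F_0\Delta E_0|\le\eps$. Then
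\[
\int_0^T\dist_{\mathcal H}(\pa F_t,\pa E_t)^3\,dt\le C\,|F_0\Delta E_0| .
\]
\end{proposition}
\begin{proof}
We denote by $o(1)$ any quantity that is uniformly small when $\eps$ and $T_1$ are small. By Lemma \ref{lem:cpt} and equicontinuity, $\dd(F_t,E_0)=o(1)$. Hence $\xi_{F_t}$ is defined, and we may set
\[
u'=\xi_{F_t}-\xi(t),\qquad\int u\omega\,dx=0,\qquad G(t)=\frac12\int u^2\omega\,dx .
\]
Note that $\|u\|_{W^{1,\infty}}=o(1)$. In Steps 1--3 we fix a time at which both solutions carry their fields. The two curvatures are bounded by \eqref{kbound}.

\smallskip\noindent\textit{Step 1: Matching the two curves.}
Let $X=X_{\psi(t)}$, with field $N_X$ and curvature $\kappa_X$. Write $X'=\omega T_X$, where the Borel function $T_X$ is chosen compatible with $N_X$ at every point. By \eqref{margin}, $e\wedge T_X=1$ everywhere. Let $Y(r)$ be the natural parametrization of $\pa F_t$, with $T_Y=Y'$, field $N_Y$ and curvature $\kappa_Y$. We write
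\[
Y(r)=X(x(r))+z(r)\,e(x(r)),\qquad x=\pi\circ Y .
\]
The functions $x$ and $z$ are uniformly Lipschitz, $x$ has degree one, and $z=o(1)$. Two parameters with the same image under $x$ are at distance $o(1)$, because $\dd(F_t,E_0)=o(1)$. In integrals with respect to $r$, functions of $x$ are understood to be evaluated at $x(r)$.

Differentiation gives $T_Y=(\omega+kz)x'\,T_X+z'e$. With $\mu=1-e\wedge T_Y$, we deduce
\begin{equation}\label{xz}
(\omega+kz)\,x'=1-\mu,\qquad|z'|=|T_Y\wedge T_X|\le C|T_Y-T_X| .
\end{equation}
We introduce the bounded nonnegative quantities
\[
a=(N_Y-N_X)\wedge T_Y,\qquad b=(N_X-N_Y)\wedge T_X,\qquad\Dis=\int(a+b)\,dr .
\]
Write $T_Y=\sum\lambda_iT_i$, the sum running over the edges that contain $N_Y$. Then
\[
\mu=\sum\lambda_i(1-e\wedge T_i),\qquad a=\sum\lambda_i\big(\gamma(T_i)-N_X\wedge T_i\big).
\]
If $e\wedge T_i\ne1$, then $I_i$ does not meet $S(x)$. By \eqref{margin}, $N_X$ is then at distance at least $c_0$ from $I_i$. Consequently
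\begin{equation}\label{mu}
|\mu|\le Ca,\qquad\text{and}\qquad|N_Y-N_X|\ge c_0\quad\text{where }\mu\ne0 .
\end{equation}

By the area formula, almost every point has finitely many preimages under $x$, at which $x'\ne0$, and the signs of $x'$ add up to $1$. Let $B$ be the set of those $r$ whose image has more than one preimage. Then $\int_B|x'|\le3\int(x')_-$. By \eqref{xz} we have $(x')_-\le C|\mu|$ and $x'\ge c-C|\mu|$. Therefore
\begin{equation}\label{B}
|B|\le C\int|\mu|\,dr\le C\Dis .
\end{equation}
Let $U=u\circ x$. For $r\notin B$, the fiber of $\pi$ through $Y(r)$ meets $\pa F_t$ only once, so \eqref{xi} gives $U'=z(\omega+\frac12kz)x'$ a.e.\ outside $B$. On $B$ both $U'$ and $z$ are $o(1)$. Hence
\begin{equation}\label{U}
|U'-z|\le o(1)\big(|\mu|+\chi_B\big)+C|k|z^2 .
\end{equation}
Since $x$ has degree one, we also have
\begin{equation}\label{UL1}
\int|U|\,dr\le C\int|U|\,\big(x'+C|\mu|\big)\,dr\le C\big(\|u\|_{L^2}+\Dis\big).
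\end{equation}

\smallskip\noindent\textit{Step 2: The monotone term.}
Let $\mathcal I=\int(N_Y-N_X)\wedge(Y-X\circ x)'\,dr$. Computing it directly, and then by parts, we get
\begin{equation}\label{I}
\mathcal I=\int(a+\omega x'b)\,dr=\int z\big((1-\mu)\kappa_Y-\omega x'\kappa_X\big)\,dr .
\end{equation}
We claim that
\begin{equation}\label{coerc}
\mathcal I\ge c\,\Dis .
\end{equation}
The values of $b$ at the preimages of a given point are nonnegative. They differ by $o(1)$, since only the Lipschitz function $N_Y$ changes from one preimage to another. Thus the area formula and \eqref{mu} give
\[
\int\omega x'b\,dr\ge-o(1)\int(x')_-\,dr\ge-o(1)\int a\,dr,
\]
and so $\mathcal I\ge\frac12\int a$. On the other hand, $\omega x'\ge\frac12-C|\mu|$ implies $\mathcal I\ge\frac12\Dis-C\int a$. These two bounds prove \eqref{coerc}.

\smallskip\noindent\textit{Step 3: The set where the two metrics differ.}
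Let $\Omega$ be the set of those $r$ for which $\mu(r)\ne0$ or $x(r)$ belongs to an anchor. Put $\Sigma=\operatorname{ess\,sup}_\Omega(|U|+|z|)$. We claim that
\begin{equation}\label{Sigma}
\Sigma^2\le C\|u\|_{L^2}^2+o(1)\,\Dis .
\end{equation}
Let $r_1\in\Omega$, and let $A$ be an interval of small fixed length centered at $r_1$. If $\mu(r_1)\neq0$, then $|N_Y-N_X|\ge c_0/2$ on $A$, by \eqref{mu} and the Lipschitz bounds. If $x(r_1)$ belongs to an anchor of type $j$, then on $A$ the field $N_X$ stays at distance at least $c_0/2$ from $\pa W\setminus I_j^\circ$. In this case, at a.e.\ point of $A$ either $|N_Y-N_X|\ge c_0/2$ or $T_Y=T_X=T_j$.

In both cases Lemma \ref{lem:mono} and \eqref{xz} give $|z'|\le C(a+b)$ on $A$. Hence $z=z(r_1)+O(\Dis)$ on $A$, and by \eqref{B} and \eqref{U},
\[
\big|U(r)-U(r_1)-z(r_1)(r-r_1)\big|\le C\Dis+o(1)|z(r_1)|\qquad\text{for }r\in A .
\]
The $L^1(A)$ norm of an affine function controls its coefficients. Together with \eqref{UL1}, this yields $\Sigma\le C(\|u\|_{L^2}+\Dis)$. We multiply by $\Sigma=o(1)$ and use Young's inequality to obtain \eqref{Sigma}.

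\smallskip\noindent\textit{Step 4: Conclusion.}
For two times $t_1<t_2$ we have, with obvious notation,
\[
2G(t_2)-2G(t_1)=\int(u_2-u_1)(u_2\omega_2+u_1\omega_1)\,dx+\int u_1u_2(\omega_2-\omega_1)\,dx .
\]
The function $u_2\omega_2+u_1\omega_1$ is the derivative of a periodic $C^1$ function $f$. We integrate by parts and use \eqref{weak} for both solutions, with a $C^1$ extension of $f\circ\pi$ as test function. The map $t\mapsto u\omega$ is continuous in the uniform norm. Summing over fine partitions, we find that $G$ is Lipschitz and that, for a.e.\ $t$,
\[
G'=\int U\kappa_Y'\,\omega x'\,dr-\int u\,\kappa_X'\,dx+\frac12\int u^2\,\pa_t\omega\,dx .
\]
Since $-\int u\kappa_X'\,dx=\int u'\kappa_X\,dx=\int U'\kappa_X\,dr$, it follows that
\[
G'\le-\int U'(\kappa_Y-\kappa_X)\,dr+\int U\kappa_Y'\,(\omega x'-1)\,dr+CG .
\]
By \eqref{xz}, $|\omega x'-1|\le C(|\mu|+|kz|)$, and this vanishes outside $\Omega$. As $\kappa_Y'$ is bounded in $L^2$ and $\int\mu^2\le C\Dis$, the second integral is at most $C\Sigma(\Dis^{1/2}+\Sigma)$. By \eqref{B}, \eqref{U} and \eqref{I}, the first integral differs from $\mathcal I$ by at most $o(1)\Dis+C\Sigma^2$. Using \eqref{coerc} and \eqref{Sigma}, we conclude that
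\begin{equation}\label{gron}
G'+c\,\Dis\le CG,
\end{equation}
provided $\eps$ and $T_1$ are small. In particular $G\le CG(0)\le C|F_0\Delta E_0|^2$.

Finally, $\int z^2=-\int z'U+\int z(z-U')$, so \eqref{B}--\eqref{UL1} give $\int z^2\le C(\|u\|_{L^2}+\Dis)$. Since $z$ is Lipschitz and $x$ is onto,
\[
\dist_{\mathcal H}(\pa F_t,\pa E_t)^3\le C\|z\|_\infty^3\le C\big(G^{1/2}+\Dis\big).
\]
We bound $\Dis$ by means of \eqref{gron} and integrate in time.
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $E_0$ be a regular set. There are $T^*\in(0,\infty]$ and a family $\{E_t\}_{t\in[0,T^*)}$ that solves \eqref{SD} on $[0,T]$ for every $T<T^*$ and has the following properties.
\begin{enumerate}
\item[(i)] Any solution on an interval $[0,T]$ starting from $E_0$ has $T<T^*$ and coincides with $\{E_t\}$.
\item[(ii)] For a.e.\ $t$ the field of the solution is the minimal field of $E_t$, and for all $t$
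\[
|E_t|=|E_0|,\qquad P_\varphi(E_t)+\int_0^t\Lambda(E_\sigma)^2\,d\sigma=P_\varphi(E_0).
\]
\item[(iii)] For every $M$ there are $T_M>0$ and $M'$ such that, if $E_0\in\Reg_M$, then $T^*>T_M$ and $E_t\in\Reg_{M'}$ for $t\le T_M$. In particular, if $T^*<\infty$, then for every $M$ we have $E_t\notin\Reg_M$ for all $t$ close to $T^*$.
\item[(iv)] Let $E_0^i\in\Reg_M$ converge to $E_0$ in $L^1$, and let $T<T^*$. For large $i$ the solution starting from $E_0^i$ exists on $[0,T]$, and $\sup_{t\le T}\dd(E_t^i,E_t)\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{Step 1: Proof of (i) and (ii).}
Consider any solution and any time $t_0$ before its final time. By Proposition \ref{prop:stab}, on a right neighborhood of $t_0$ it coincides with the solution of Theorem \ref{thm:local} starting from its value at $t_0$. Since solutions are continuous, two solutions with the same initial set coincide as long as both are defined. Solutions can be concatenated, so there is a maximal one, defined on an interval $[0,T^*)$. This proves (i).

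For a.e.\ $t$, equation \eqref{weak} determines the flux $\kappa'$, which has mean zero. As in the proof of Lemma \ref{lem:min}, the flux determines the field. The interiors of the right neighborhoods above cover all but countably many times, so the field is minimal for a.e.\ $t$. The function $P_\varphi(E_t)+\int_0^t\Lambda^2$ is continuous, and it is constant on a right neighborhood of every point. Hence it is constant.

By (ii) and Lemma \ref{lem:min}, a solution that stays in $\Reg_M$ has a bound depending only on $M$. All such solutions are therefore equicontinuous.

\smallskip\noindent\textit{Step 2: Proof of (iii).}
Let $L>0$ be an upper bound for $\Lambda$ on $\Reg_M$. Let $\eps,M'$ be given by Lemma \ref{lem:cpt}(ii) for $M$ and $2L$, and let $C'=C(M')$ be the constant in \eqref{growth}. Choose $T_M$ so small that $e^{C'T_M}\le2$ and that solutions in $\Reg_{M'}$ move by at most $\eps/2$, for $\dd$, in time $T_M$.

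Let $t_1$ be the supremum of the times $t<\min\{T_M,T^*\}$ such that
\[
E_\sigma\in\Reg_{M'}\quad\text{and}\quad\Lambda(E_\sigma)\le e^{C'\sigma}L\qquad\text{for all }\sigma\le t .
\]
By equicontinuity and Lemma \ref{lem:cpt}(i), the solution extends to $[0,t_1]$ and both properties hold at $t_1$. In particular $t_1<T^*$. Suppose that $t_1<T_M$. Theorem \ref{thm:local}, applied to $E_{t_1}$, extends the second property a little beyond $t_1$. For these times we still have $\dd(E_t,E_0)\le\eps$, so Lemma \ref{lem:cpt}(ii) extends the first property too. This contradicts the definition of $t_1$.

\smallskip\noindent\textit{Step 3: Proof of (iv).}
If $\{E_t\}$ is a solution, so is $\{\lambda E_{t/\lambda^4}\}$. After slightly increasing $T$ and $M$, we may thus assume that $|E_0^i|=|E_0|$. We may also assume that $E_t\in\Reg_M$ on $[0,T]$. Let $L=1+\sup_{t\le T}\Lambda(E_t)$, and let $M_2\geq M$ be given by Lemma \ref{lem:cpt}(ii) for $M$ and $L$. Let $\bar T$ and $M_3$ be the time and the bound given by (iii) for $M_2$.

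Suppose that, for large $i$, the solutions $E^i_t$ exist and stay in $\Reg_{M_3}$ on $[0,t_1]$, where $t_1\le T$. This holds for $t_1=\min\{\bar T,T\}$. Consider the set of those $t\le t_1$ for which $E^i\to E$ uniformly on $[0,t]$. It contains $0$, and it is closed by equicontinuity. It is open by Proposition \ref{prop:stab}, equicontinuity and Lemma \ref{lem:cpt}(i). Hence it contains $t_1$.

If $t_1<T$, the convergence of the perimeters and (ii) give
\[
\int_{t_1-\bar T/2}^{t_1}\Lambda(E_t^i)^2\,dt\longrightarrow\int_{t_1-\bar T/2}^{t_1}\Lambda(E_t)^2\,dt .
\]
For large $i$ there is therefore a time in $[t_1-\bar T/2,t_1]$ at which $\Lambda(E_t^i)\le L$, and hence $E_t^i\in\Reg_{M_2}$. By (iii), the solutions exist and stay in $\Reg_{M_3}$ up to the time $t_1+\bar T/2$. We reach $T$ after finitely many repetitions.
\end{proof}

\section{Convergence to the Wulff shape}\label{sec:long}

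We begin by recalling the polygonal motion of \cite{CRCT}. A polygon $\Pi$ is \emph{admissible} if any two consecutive sides have directions $\tau_j$ and $\tau_{j\pm1}$ for some $j$. At a corner, every field equals the common vertex of the two corresponding edges of $W$. This prescribes the integral of $\kappa$ over each side. Let $\kappa^\Pi$ minimize $\int D|\pa_s\kappa|^2\,ds$ among all $H^1$ functions with these integrals. Its flux $D\,\pa_s\kappa^\Pi$ is continuous, and it is affine on each side. Moving each side with normal velocity $\pa_s(D\,\pa_s\kappa^\Pi)$ defines a smooth system of ordinary differential equations.

As long as $\kappa^\Pi$ is the curvature of a field, that field is minimal and this motion satisfies \eqref{weak}. By Theorem \ref{thm:main}, it is then the solution of \eqref{SD}. This is the case if $\Pi$ is convex and $\kappa^\Pi>0$, because the primitive of $\kappa^\Pi\tau$ then runs monotonically along each edge of $W$. The appendix contains an example in which it is not the case.

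We use Wulff's theorem \cite{FM}: every bounded set of finite perimeter and positive area satisfies $P_\varphi(E)\ge2\sqrt{|W||E|}$, with equality only for translated dilates of $W$.

\begin{theorem}\label{thm:long}
\emph{(i)} For every $M$ there is $\eps>0$ such that $T^*=\infty$ whenever $E_0\in\Reg_M$ and $P_\varphi(E_0)\le2\sqrt{|W||E_0|}+\eps$.

\emph{(ii)} If $T^*=\infty$, then after a finite time $E_t$ is a convex admissible polygon. As $t\to\infty$ it converges exponentially fast, in the Hausdorff distance, to a translate of $\rho W$, where $\rho=\sqrt{|E_0|/|W|}$.
\end{theorem}
\begin{proof}
Let $E_0\in\Reg_M$ and $P_*=2\sqrt{|W||E_0|}$. Along the flow, the area and the length are bounded above and below in terms of $M$.

\smallskip\noindent\textit{Claim: there is $\eta(M)>0$ such that, if $\Lambda(E_{t_0})\le\eta$ for some $t_0$, then $T^*=\infty$ and the conclusion of (ii) holds.}

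By \eqref{kbound}, the curvature of the minimal field of $E_{t_0}$ is $O(\eta)$-close to a constant, which is bounded away from zero. Thus the field runs strictly counterclockwise along $\pa W$, and $E_{t_0}$ is an admissible polygon whose corners are all convex. Being simple, it is convex, and each direction $\tau_j$ occurs once. The integral of $\kappa$ over the $j$-th side is the length of $I_j$. Hence $E_{t_0}$ is $O(\eta)$-close to a translate of $\rho W$.

Consider the finite-dimensional family of convex admissible polygons of area $|E_0|$, up to translations. Let $\mathcal U$ be a compact neighborhood of $\rho W$ in this family on which $\kappa^\Pi>0$. In $\mathcal U$ the polygonal motion is the solution of \eqref{SD}, so it does not increase $P_\varphi$. By Wulff's theorem, $P_\varphi\ge P_*+c$ on the boundary of $\mathcal U$. For small $\eta$ the solution therefore stays in $\mathcal U$ for all $t\ge t_0$, and $T^*=\infty$.

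For such $t$, put $P=P_\varphi(E_t)$ and $\bar\kappa=2|W|/P$. Since $\int\kappa\,N\wedge X'=\int N\wedge N'=2|W|$, we have $\int(\kappa-\bar\kappa)\,N\wedge X'=0$. As $N\wedge X'>0$, this implies $\|\kappa-\bar\kappa\|_\infty\le C\Lambda$. Moreover $(X-N/\bar\kappa)'=(1-\kappa/\bar\kappa)X'$, so $|X-p-N/\bar\kappa|\le C\Lambda$ for some $p$. By \eqref{mink},
\[
P-P_*\le\frac{P^2-P_*^2}{P}=P-2\bar\kappa|E_0|=\int(\kappa-\bar\kappa)\Big(X-p-\frac N{\bar\kappa}\Big)\wedge X'\le C\Lambda^2 .
\]
Since $P'=-\Lambda^2$, the difference $P-P_*$ decays exponentially, and so does $\int_t^{t+1}\Lambda$. The velocity of a side is the slope of the flux on it, which is at most $C\Lambda$ in absolute value. Thus the sides converge exponentially. The limit has perimeter $P_*$, and the claim is proved.

\smallskip
By Theorem \ref{thm:main}(ii), $\int_0^{T^*}\Lambda(E_t)^2\,dt\le P_\varphi(E_0)-P_*$. If $T^*=\infty$, the claim applies at some time, which proves (ii). Since $T^*>T_M$, it also applies if $P_\varphi(E_0)-P_*<\eta^2T_M$, which proves (i).
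\end{proof}

\appendix
\section{The evolution of a rectangle}

In this appendix we show that the polygonal motion is not sufficient even in the simplest case; compare the examples in \cite{CRCT,GG23}. Let $W=[-1,1]^2$ and $D\equiv1$, and let $\Pi$ be a rectangle parallel to the axes with sides $L_1\ge L_2$. We parametrize each side by $y\in[-1,1]$. By symmetry, the tangential component of the primitive of $\kappa^\Pi\tau$ on a side of length $L_i$ is $y+c_i(y^3-y)$. The continuity of the curvature and of the flux at the corners reads
\[
\frac{1+2c_1}{L_1}=\frac{1+2c_2}{L_2},\qquad\frac{c_1}{L_1^2}=-\frac{c_2}{L_2^2}.
\]
With $\alpha=L_1/L_2$, this gives
\[
c_1=\frac{\alpha(\alpha-1)}{2(\alpha+1)},\qquad c_2=-\frac{c_1}{\alpha^2}\in\big(-\tfrac12,0\big].
\]
The cubic $y+c(y^3-y)$ maps $[-1,1]$ into itself exactly when $-\frac12\le c\le4$. Hence $\kappa^\Pi$ is the curvature of a field if and only if $\alpha\le\alpha_*:=(9+\sqrt{113})/2$.

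If $\alpha\le\alpha_*$, the long sides move outwards with speed $48c_1/L_1^3$, so $\alpha$ does not increase. The solution is a rectangle for all times and converges to a square.

If $\alpha>\alpha_*$, the solution given by Theorem \ref{thm:main} does not consist of rectangles on any interval $[0,t_0]$ with $t_0>0$. Otherwise, for a.e.\ $t\le t_0$, equation \eqref{weak} would force the flux to be continuous, and affine on each side. The curvature would then be $\kappa^{E_t}$, which is not the curvature of a field when $t$ is small.

\end{document}
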